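# The diversity–multiplexing tradeoff at every block length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diversity–multiplexing tradeoff of the Rayleigh MIMO channel is known when the block length is at least the number of transmit antennas. We determine it in all remaining cases. At low rates it coincides with the tradeoff of the channel in which transmit antennas and time slots are exchanged. At high rates it equals the outage bound, and a straight line joins the two parts. Shortened division algebra codes attain the first two parts, and the converse holds for arbitrary codes. As a consequence, we obtain the optimal tradeoff of noncoherent unitary space-time codes for every coherence time.

## 1. Introduction

Xia, Zhang and Dumitrescu [1] design full-diversity noncoherent unitary codes for two transmit antennas, one receive antenna and four time slots. They ask for optimal constellations, and for designs for general MIMO systems. We solve the underlying problem at the level of exponents: *for a given block length and rate, how fast can the error probability decay with the signal-to-noise ratio?*

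The difficulty lies in the coherent channel
$$Y=XH+Z,\qquad X\in\mathbb C^{L\times M},\quad H\in\mathbb C^{M\times N}.$$
The entries of $H$ and $Z$ are independent $\mathcal{CN}(0,1)$, and the receiver knows $H$. The average of $\|X\|^2$ over the code $\mathcal C$ is at most $L\rho$. Let $D_{L,M,N}(R)$ be the supremum of
$$\limsup_{\rho\to\infty}\frac{-\log P_e}{\log\rho}$$
over code families with $|\mathcal C|\ge\rho^{R-o(1)}$. The multiplexing gain is $R/L$.

Let $d_{m,n}$ be the piecewise linear function through the points $(k,(m-k)(n-k))$, $0\le k\le\min(m,n)$, extended by zero to the right.

### Previous results

Zheng and Tse [2] proved the outage bound $D_{L,M,N}(R)\le d_{M,N}(R/L)$, with equality for $L\ge M+N-1$. Following Yao and Wornell [3], who treated the $2\times2$ channel, Elia, Kumar, Pawar, Kumar and Lu [4] proved equality for all $L\ge M$. See also Tavildar and Viswanath [5].

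For $L<M$ the outage bound is not tight. Here [2] gives random-coding and expurgated lower bounds, which meet the outage bound at high rates. Vehkalahti and Hollanti [6] study lattice codes in this regime. To my knowledge, the tradeoff for $L<M$ has remained open apart from high rates and elementary special cases, such as $L=1$, $N>M$.

### New results

For $L<M$, put
$$b=\min(M-L,N),\qquad u_*=\min\Big(L,\Big\lfloor\frac{N-b}2\Big\rfloor\Big),\qquad k_*=u_*+b,$$
$$P_u=\big(Mu,\,(L-u)(N-u)\big),\qquad Q_k=\big(Lk,\,(M-k)(N-k)\big).$$

**Theorem 1.** *Let $1\le L<M$ and $N\ge1$. On $0<R\le L\min(M,N)$, the graph of $D_{L,M,N}$ is the polygon through*
$$P_0,\dots,P_{u_*},\ Q_{k_*},\dots,Q_{\min(M,N)}.$$

Together with [4], this determines the tradeoff for all $L,M,N$. For example, $(L,M,N)=(2,3,3)$ gives the vertices $(0,6),(3,2),(4,1),(6,0)$. At $R=2$ the exponent is $10/3$, while the expurgated bound is $3$ and the outage bound is $4$.

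In the noncoherent channel $Y=\sqrt\rho\,\Phi H+Z$, neither end knows $H$. A *unitary code* consists of matrices $\Phi\in\mathbb C^{T\times M}$ with $\Phi^*\Phi=I$.

**Theorem 2.** *For $T>M$ and $R>0$, the optimal exponent of unitary codes of size $\rho^{R+o(1)}$ is $D_{T-M,M,N}(R)$. If the code may use any fixed number $m\le M$ of antennas, the optimum is*
$$\max_{1\le m\le\min(M,\lfloor T/2\rfloor)}d_{m,N}\Big(\frac R{T-m}\Big).$$

The noncoherent tradeoff was studied by Zheng and Tse [7], and training codes by Dayal, Brehler and Varanasi [8]. The range of Theorem 2 that needs Theorem 1 is $T<2M$. We make no claim about non-unitary noncoherent codes.

The main step is a transposition theorem (Theorem 5). It says that collisions of a square code under multiplication on the left force collisions under multiplication on the right. For a single pair of codewords this is obvious. The work is to control the overlap between the error events of different pairs.

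## 2. Conventions and quoted results

Matrix norms are Frobenius norms. "Gaussian" means with independent $\mathcal{CN}(0,1)$ entries. Codes are indexed families, so $X'\ne X$ refers to indices. We write $\Delta=X-X'$.

Positive constants $c,C$ depend only on the dimensions, and $\asymp$ means equality up to such constants. We write $f\lesssim g$ if $f\le C_\varepsilon\rho^\varepsilon g$ for every $\varepsilon>0$, uniformly in the code.

We use the following published results.

**(F1)** [2] The outage bound holds, and Gaussian random codes attain it on each segment of $R\mapsto d_{M,N}(R/L)$ whose slope is at least $-1$.

**(F2)** For a Gaussian $m\times n$ matrix $G$ and fixed $a\ge0$,
$$\mathbb E\det(I+\rho G^*G)^{-a}\lesssim\rho^{-\min_k[(m-k)(n-k)+ak]},$$
where $k$ ranges over $0,\dots,\min(m,n)$. This follows by integrating the outage formula $\mathbb P\{\det(I+\rho G^*G)\le\rho^r\}=\rho^{-d_{m,n}(r)+o(1)}$, $r>0$, of [2].

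**(F3)** [4] For every $M$ there is a full lattice in $\mathbb C^{M\times M}$ whose nonzero elements satisfy $|\det|\ge1$.

**(F4)** (Loomis–Whitney [9].) If $w_1,\dots,w_i$ are independent, $i\ge2$, and the event $E_l$ is determined by the variables other than $w_l$, then $\mathbb P(\bigcap_l E_l)^{i-1}\le\prod_l\mathbb P(E_l)$.

**Lemma 3.** *For every fixed $\kappa$, and $X$ uniform on the code,*
$$P_e\ge c(\kappa)\,\mathbb P\{\exists X'\ne X:\ \|\Delta H\|\le\kappa\}.$$

*Proof.* Fix $H$, and take a maximal matching among the pairs with $\|\Delta H\|\le2\kappa$. If an unmatched codeword has a neighbour within $\kappa$, that neighbour is matched. Two unmatched codewords cannot share such a neighbour. So the matched codewords number at least half of those having a neighbour within $\kappa$. In each matched pair, the two conditional error probabilities sum to at least a positive constant. ∎

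## 3. Achievability

The segment $P_uP_{u+1}$ has slope $-(L+N-2u-1)/M$. This is less than $-1$ for $u<u_*$ and at least $-1$ for $u\ge u_*$. Also
$$Q_{k_*}-P_{u_*}=(L-u_*)\,b\cdot(1,-1).$$
The segments $Q_kQ_{k+1}$ with $k\ge k_*$ have slope $-(M+N-2k-1)/L\ge-1$. Thus (F1) proves Theorem 1 for $R\ge Lk_*$.

For smaller rates we shorten the lattice of (F3), as one shortens a rank-metric code. Put $a=\rho^{R/(2LM)}$. The ball of radius $a$ contains at least $ca^{2M^2}$ lattice points. Their last $M-L$ rows fall into at most $Ca^{2M(M-L)}$ cells of diameter $1$, so some cell receives at least $c\rho^R$ points.

Keep those points, delete their last $M-L$ rows, and multiply by $\sqrt\rho/a$. If a nonzero lattice difference has row blocks $\Delta_1,\Delta_2$, Fischer's inequality gives $1\le\det(\Delta_1\Delta_1^*)\det(\Delta_2\Delta_2^*)$. Since $\|\Delta_2\|\le1$, the resulting code satisfies
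$$\|X\|^2\le\rho,\qquad\det(\Delta\Delta^*)\ge\rho^{L-R/M}\quad(X'\ne X).\tag{1}$$

Let $G$ be Gaussian of size $N\times L$. The pairwise error probability is at most
$$\mathbb Ee^{-\|\Delta H\|^2/4}=\det(I+\Delta\Delta^*/4)^{-N}=\mathbb Ee^{-\|G\Delta\|^2/4}.$$
Put $B=(G^*G+\rho^{-1}I)^{1/2}$. Then $\|B\Delta\|^2\le\|G\Delta\|^2+4$. By (1) and the arithmetic–geometric mean inequality, the points $BX$ are $\eta$-separated, where
$$\eta^{2L}=\rho^{-R/M}\det(I+\rho G^*G).$$
Volume packing in $\mathbb R^{2LM}$ gives $\sum_{X'\ne X}e^{-\|B\Delta\|^2/4}\le C_\lambda\eta^{-2LM\lambda}$ for every fixed $\lambda\ge1$. The union bound and (F2) now give the exponent
$$\min_u\big[(L-u)(N-u)+\lambda Mu\big]-\lambda R.$$
These are the supporting lines of slope $-\lambda$ for the points $P_u$. On $0<R\le Lk_*$, their supremum over $\lambda\ge1$ is the polygon $P_0,\dots,P_{u_*},Q_{k_*}$. This proves achievability.

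## 4. The converse

After discarding half the codewords and increasing $\rho$ by a bounded factor, we may assume that the code has diameter at most $\sqrt\rho$ and that $\rho=2^q$ with $q$ an integer. The *grid* is $q^{-1}\mathbb Z$.

Let $f_1,\dots,f_L$ be the rows of a Haar unitary matrix, and define
$$\Sigma(y_1,\dots,y_L)=\sum_l\rho^{y_l}f_l^*f_l.$$
For $0\le t\le L$, let $\Sigma_t$ be this matrix with exponents $(1,\dots,1,t-\lfloor t\rfloor,0,\dots,0)$ of sum $t$. Thus $\det\Sigma_t=\rho^t$.

### 4.1 Two tools

Let $\mathcal O$ be the set of $M\times b$ matrices with all singular values in $[1/2,2]$.

**Lemma 4.** *Let $S$ be a family of $K\ge2$ matrices of norm at most $1$ in $\mathbb C^{j\times M}$, where $1\le j\le M-b$. Put $\nu=2jb$. For $0<\delta\le1/10$,*
$$\sum_{X\in S}\operatorname{vol}\{H\in\mathcal O:\ \exists X'\in S\setminus\{X\},\ \|\Delta H\|\le C\delta\}\ \ge\ cK\min(1,K\delta^\nu).$$

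*Proof.* We use a Calderón–Zygmund stopping time. By splitting $S$ into subfamilies of size comparable to $\delta^{-\nu}$, we may assume $K\le C\delta^{-\nu}$.

Give the space of pairs $\omega=(H,Y)$ the norm $\|H\|+\|Y\|$. The function $\omega\mapsto\|XH-Y\|$ is $1$-Lipschitz. Let $n(\omega,s)$ count the $X\in S$ with $\|XH-Y\|\le s$.

For each pair $X\ne X'$, the linear space $\{H:\Delta H=0\}$ has real dimension at least $2Mb-\nu$ and contains an isometry. Take the uniform probability measure on the ball of radius $1/10$ about that isometry in this space. Push it forward by $H\mapsto(H,XH)$. The resulting measure gives mass at most $Cs^{2Mb-\nu}$ to any ball of radius $s$.

For $\omega$ in the support of one of these measures, let $s(\omega)$ be the largest $s\le1/10$ in $\{\delta,10\delta,100\delta,\dots\}$ with
$$n(\omega,s)\ge2(s/\delta)^\nu.$$
The value $s=\delta$ qualifies. By maximality, or by the bound on $K$ at the top scale, $n(\omega,10s(\omega))\le C(s(\omega)/\delta)^\nu$.

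Choose disjoint balls $B(\omega_a,3s_a)$, $s_a=s(\omega_a)$, greedily by decreasing radius. The balls $B(\omega_a,6s_a)$ cover all the supports. At most $n(\omega_a,10s_a)^2$ of the measures meet the $a$th of these. Hence
$$K(K-1)\le C\delta^{-\nu}\sum_a(s_a/\delta)^\nu s_a^{2Mb}.\tag{2}$$

Write $\omega_a=(H_a,Y_a)$, and fix $H$ with $\|H-H_a\|\le s_a$. Then $H\in\mathcal O$. The codewords counted by $n(\omega_a,s_a)$ satisfy $\|XH-Y_a\|\le2s_a$, so their images lie in $(s_a/\delta)^\nu$ cubes of side $4\delta$. At least $(s_a/\delta)^\nu$ of these codewords share a cube with another.

For each such codeword, $(H,XH)\in B(\omega_a,3s_a)$. Different indices $a$ therefore contribute disjoint sets of pairs $(X,H)$. Integrate over $H$, sum over $a$, and apply (2). ∎

Given $u$ and $j=L-u$, let $\psi$ be the piecewise linear function with
$$\psi(i)=i(i+u-j)\qquad(i=0,\dots,L).$$
Its slope on $[i-1,i]$ is $L+2(i-j)-1$, and $\psi(j)=ju$.

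**Theorem 5 (transposition).** *Let $1\le u\le L$, and let $\mathcal C$ be a finite family in $\mathbb C^{L\times L}$ of diameter at most $\sqrt\rho$. For a Gaussian $L\times2u$ matrix $H$ and a sufficiently large constant $\kappa=\kappa(L)$, put*
$$p(X)=\mathbb P\{\exists X'\ne X:\ \|\Delta H\|\le\kappa\},\qquad p(\mathcal C)=\sum_Xp(X).$$
*Then for every grid point $t\in[j,j+1]$,*
$$\mathbb E\,\#\{X:\ \exists X'\ne X,\ \|\Sigma_t^{-1/2}\Delta\|\le\tfrac12\}\ \lesssim\ \rho^{\psi(t)}p(\mathcal C).$$

We prove this in Section 5.

### 4.2 Proof of the converse in Theorem 1

Fix $u\le u_*$, put $j=L-u$, and take a grid point $t\in[j,j+1]$. When $u=0$, take $t=L$. Assume that $R-M(L-t)$ is bounded below by a positive constant.

Given $\Sigma_t$, partition the code into at most $C\rho^{M(L-t)}$ *groups*, within each of which $\|\Sigma_t^{-1/2}\Delta\|\le1/2$. At least half the codewords lie in groups of size at least $\rho^{R-M(L-t)-o(1)}$. Within a group, the $l$th singular value of $\Delta$ is at most $\rho^{y_l/2}$, where $y_l$ are the exponents of $\Sigma_t$.

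Split $H=(H_1,H_2,H_3)$ into blocks of $b$, $N-b-2u$ and $2u$ columns. Let $\alpha$ be the probability that $H_1\in\mathcal O$ and that a uniform codeword $X$ has a partner in its group with $\|\Delta H_1\|\le C$. We have two lower bounds:
$$\alpha\ge c\rho^{-tb},\tag{3}$$
$$\alpha\ge\rho^{R-Mu-jb-o(1)}\qquad\text{if }t=j\text{ and }Mu<R<Mu+jb.\tag{4}$$

For (3), fix a partner and an isometry $\mathbb C^b\to\ker\Delta$. Take $H_1$ within a small constant distance of this isometry, with component at most $c\rho^{-y_l/2}$ along the $l$th right singular vector of $\Delta$.

For (4), project each large group onto its first $j$ rows in the eigenbasis of $\Sigma_t$. The remaining rows of every difference are bounded. Translate the group to contain $0$, divide by $\sqrt\rho$, and apply Lemma 4 with $\delta=\rho^{-1/2}$.

Given such a partner, the singular value bounds show that $\|\Delta H_2\|\le C$ with probability at least $c\rho^{-t(N-b-2u)}$.

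Suppose $u\ge1$, so that $b=M-L$. Partition the code into *classes* according to the cell of $(XH_1,XH_2)$ in a randomly shifted cubical tiling of large constant side. The chosen partner is in the class of $X$ with probability at least $1/2$. The classes do not depend on $\Sigma_t$.

Fix $H_1\in\mathcal O$, $H_2$ and the shift. Let $V$ be an $M\times L$ isometry onto the orthogonal complement of the columns of $H_1$. Apply Theorem 5 to the square matrices $XV$ in each class, with the Gaussian matrix $V^*H_3$.

Within a class, $\|\Delta(I-VV^*)\|\le2\|\Delta H_1\|\le C$. Moreover, $(I-VV^*)H_3$ is independent of $V^*H_3$ and has norm at most $1$ with probability at least $c$. On that event, $\|\Delta VV^*H_3\|\le\kappa$ implies $\|\Delta H\|\le C$. Averaging and using Lemma 3, we obtain
$$P_e\gtrsim\alpha\,\rho^{-t(N-b-2u)-\psi(t)}=\alpha\,\rho^{\,tb-d_{L,N}(L-t)}.\tag{5}$$
For $u=0$ there is no $H_3$ and $\psi(L)=0$, so (5) follows directly from Lemma 3.

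If $M(u-1)<R<Mu$ with $1\le u\le u_*$, use (3) and let $t$ decrease to $L-R/M$. This gives $D_{L,M,N}(R)\le d_{L,N}(R/M)$.

If $Mu_*<R<Lk_*$, use (4) with $u=u_*$. This gives
$$D_{L,M,N}(R)\le(L-u_*)(N-u_*)-(R-Mu_*).$$
The vertices follow because $D_{L,M,N}$ is nonincreasing. ∎

## 5. Proof of the transposition theorem

### 5.1 Counting close pairs

For a positive definite $n\times n$ matrix $\Sigma$, $n\le L$, put $\|\Delta\|_\Sigma=\|\Delta\Sigma^{-1/2}\|$. For a family $S$ in $\mathbb C^{L\times n}$, define
$$n_\Sigma(X;S)=\#\{X'\in S:\|\Delta\|_\Sigma\le1\},\qquad\mathcal E_\Sigma(S)=\sum_{X\in S}n_\Sigma(X;S).$$
These counts include $X'=X$. We abbreviate $\mathcal E_{\Sigma_t}$ to $\mathcal E_t$.

Tile space by cubes of diameter $1$ for $\|\cdot\|_\Sigma$. Both $\mathcal E_\Sigma(S)$ and $\sum_{X,X'}e^{-\|\Delta\|_\Sigma^2}$ are comparable to the sum of the squared occupancies of the cubes. Hence $\mathcal E_\Sigma$ changes by a bounded factor when $\Sigma$ does, and
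$$\mathcal E_\Sigma(S_1\cup\dots\cup S_k)\le Ck\sum_a\mathcal E_\Sigma(S_a).$$
We will only take $k=O(\log\rho)$.

Put $\widehat S(\xi)=\sum_{X\in S}\exp(2\sqrt{-1}\operatorname{Re}\operatorname{tr}X\xi^*)$, and write $A=\xi^*\xi$ throughout. The Fourier transform of the Gaussian gives
$$\mathcal E_\Sigma(S)\asymp(\det\Sigma)^L\int|\widehat S(\xi)|^2e^{-\operatorname{tr}A\Sigma}\,d\xi.\tag{6}$$
In particular, for $\Sigma'\preceq\Sigma$,
$$\mathcal E_\Sigma(S)\le C(\det\Sigma/\det\Sigma')^L\,\mathcal E_{\Sigma'}(S).\tag{7}$$

Suppose $\Sigma=\rho I_W\oplus\Gamma$ on $W\oplus W^\perp$. The component along $W$ contributes at most $1$ to $\|\Delta\|_\Sigma^2$. So $\mathcal E_\Sigma(S)\asymp\mathcal E_\Gamma(S)$ for $S\subseteq\mathcal C$, where on the right the rows of each codeword are projected to $W^\perp$. We use this identification freely.

**Lemma 6.** *Let $\Sigma^{(l)}\preceq C\Sigma$ for at most $L$ indices $l$. Suppose $K\ge2$ and $K\ge c(\det\Sigma/\det\Sigma^{(l)})^L$ for each $l$. Call $X\in S$ good if, for every $l$, another member of $S$ lies within $C'$ of $X$ in $\|\cdot\|_{\Sigma^{(l)}}$. For a suitable constant $C'$,*
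$$\#\{X\in S:n_\Sigma(X;S)\ge K\}\le C'\,\#\{\text{good }X\}.$$

*Proof.* For each $l$, diagonalize the two forms simultaneously. A unit $\Sigma$-ball can then be cut into at most $\max(1,K/(2L))$ pieces of bounded $\Sigma^{(l)}$-diameter. If the ball contains at least $K$ points, at most $K/(2L)$ are alone in their piece. So at least half of its points are good.

Now cover the set on the left by unit balls centred at a maximal $1$-separated subset. These balls have bounded overlap. ∎

### 5.2 Two consequences of a small error probability

The next lemma is used with finitely many constants $a$, none of which depends on $\kappa$. We choose $\kappa$ large enough for all of them.

**Lemma 7.** *Let $1\ge y_1\ge\dots\ge y_L\ge0$, with $y_l=1$ for $l\le j-u$, and let $\Sigma=\Sigma(y_1,\dots,y_L)$. For every $X$,*
$$\mathbb P\{\exists X'\ne X:\|\Delta\|_\Sigma\le a\}\le C\,p(X)\,\rho^{\sum_ly_l(L+2(l-j)-1)}.$$
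*For $\Sigma=\Sigma_t$ with $t\ge\max(0,j-u)$, the exponent is $\psi(t)$.*

*Proof.* Let $E$ be the set of $H$ that belong to the event defining $p(X)$ and satisfy
$$\det(I+\rho^yHH^*)\ge c\prod_k\rho^{(y-y_k)^+}\qquad(0\le y\le1).\tag{8}$$
Let $H_0$ range over a small fixed ball on which its last $\min(L,2u)$ rows, in the eigenbasis of $\Sigma$, are uniformly independent. Then $H=\Sigma^{-1/2}H_0$ satisfies (8), because the other rows have $y_k=1$. If $X$ has a neighbour as in the statement, these matrices $H$ lie in $E$. In that case
$$\int_Ee^{-(L+1)\operatorname{tr}H^*\Sigma H}\,dH\ge c\rho^{-2u\sum_ly_l}.\tag{9}$$

Generate $f_1,\dots,f_L$ by Gram–Schmidt from Gaussian row vectors $w_1,\dots,w_L$. The event that all $\|w_l\|\le1$ has constant probability and is independent of the $f_l$. On it, $(L+1)\Sigma\succeq I+\sum_l\rho^{y_l}w_l^*w_l$. Therefore, for $H\in E$,
$$\mathbb Ee^{-(L+1)\operatorname{tr}H^*\Sigma H}\le Ce^{-\|H\|^2}\prod_l\det(I+\rho^{y_l}HH^*)^{-1}\le Ce^{-\|H\|^2}\rho^{-\sum_ly_l(L+1-2l)}.$$
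Integrate over $E$, compare with (9), and use $2u-L=L-2j$. ∎

**Lemma 8.** *There is a constant $c_0>0$ such that, if*
$$p(X)\le c_0\rho^{-ju}\quad\text{for all }X\in\mathcal C,\tag{10}$$
*then $n_\Sigma(X;\mathcal C)\le C(\det\Sigma)^u$ for all $X$ and all $\Sigma\succeq I$.*

*Proof.* By the diameter bound we may truncate the eigenvalues of $\Sigma$ at $\rho$, at the cost of considering a ball of radius $2$. After a rotation, $\Sigma=\operatorname{diag}(\rho^{s_a})$ with $1\ge s_1\ge\dots\ge s_L\ge0$.

Let $k_1\ge\dots\ge k_u\ge0$ with $k_l\le s_l$. Consider the matrices
$$\Sigma^{1/2}H=\sum_{l=1}^u g_lr_l+J,$$
with the following constraints:

- The column $g_l$ vanishes above position $l$. Its entries satisfy $|g_{al}|^2\le\rho^{\min(s_a,k_l)}$ and $|g_{ll}|^2\ge\rho^{k_l}/2$.
- The row $r_l$ vanishes before position $l$, equals $1$ there, and has entries of modulus at most $1$.
- The matrix $J$ vanishes in its first $u$ rows and columns, and has entries of modulus at most $1$.

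By Gaussian elimination, this parametrization is injective with real Jacobian $\prod_l|g_{ll}|^{2(2u-l)}$. The matrices $H$ are bounded, so they form an event of probability at least $c\rho^{-F}$, where
$$F(s,k)=2u\sum_as_a-\sum_{l=1}^u\Big[(2u-l)k_l+\sum_{a\ge l}\min(s_a,k_l)\Big].$$
On this event, $\det(I+H^*\Sigma H)\le C\rho^{\sum_lk_l}$.

We claim that $k$ can be chosen with $\sum k_l=(u/L)\sum s_a$ and $F\le ju$. Since $F$ is jointly convex and the constraints are linear, it suffices to treat $s$ consisting of $L-h$ ones followed by $h$ zeros.

Put $z=u(L-h)/L$, and take $k=(1,\dots,1,\{z\},0,\dots,0)$ of sum $z$. With $\chi(z)=\{z\}(1-\{z\})$,
$$F=(L-h-z)(2u-z)+\chi(z)=ju(1-h^2/L^2)+\chi(hu/L).$$
The function $\chi$ is subadditive, so $\chi(hu/L)\le hju/L^2\le h^2ju/L^2$. This proves the claim.

Thus, with probability at least $c\rho^{-ju}$, multiplication by $H$ maps our ball into at most $C(\det\Sigma)^u$ sets of diameter $1$. If the ball contained twice that many codewords, half of them would collide on this event. One of them would then violate (10). ∎

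### 5.3 Splitting the frequencies

We separate high and low frequencies, in the spirit of the incidence estimates of Guth, Solomon and Wang [10].

For a uniform unit row vector $w\in\mathbb C^n$, put $\mu_y(A)=\mathbb Ee^{-\rho^ywAw^*}$. For $v=m+x\le j$, with $m\ge0$ an integer and $x\in[0,1]$, put
$$\varphi(v)=ju-\psi(j-v)=Lv-mv-(m+1)x=(L-2m-1)v+m(m+1).$$

**Lemma 9.** *Assume (10) and $2m+1\le L$. Let $\dim W=j-h$ with $h\ge1$, and project $S\subseteq\mathcal C$ to $W^\perp\cong\mathbb C^n$, where $n=u+h$. There is a set $\Omega$ of frequencies such that*
$$\rho^{Lh}\int_\Omega|\widehat S|^2e^{-\operatorname{tr}A}\mu_1(A)^h\,d\xi\lesssim\rho^{\varphi(v)}|S|,\tag{11}$$
*while outside $\Omega$,*
$$\mu_1(A)\le C\rho^{-v},\qquad\mu_1(A)\le C\rho^{-(m+1)x}(1+\operatorname{tr}A)^n\mu_{1-x}(A).\tag{12}$$

*Proof.* Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A$. For $a<n$, put $\beta_a=\log_\rho\max(1,\rho(\lambda_a-\lambda_n))$. The squared moduli of the coordinates of $w$ are uniform on a simplex. Comparing that simplex with inscribed and circumscribed cubes gives
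$$\mu_y(A)\asymp e^{-\rho^y\lambda_n}\rho^{-\sum_a(\beta_a-1+y)^+}\qquad(0\le y\le1).\tag{13}$$
Take $\Omega=\{\sum_a\beta_a\le v\}$. The first bound in (12) is immediate.

For the second, we check that outside $\Omega$,
$$\sum_a\min(\beta_a,x)\ge(m+1)x-\sum_a(\beta_a-1)^+.$$
This is clear if at least $m+1$ of the $\beta_a$ exceed $x$. Otherwise, subtract $\sum(\beta_a-x)^+\le m(1-x)+\sum(\beta_a-1)^+$ from $\sum\beta_a>m+x$. Now use (13) and $\rho^{\sum(\beta_a-1)^+}\le(1+\operatorname{tr}A)^n$.

For (11), put $g=h+L-2m-1\ge h$. On $\Omega$, (13) gives
$$\mu_1(A)^h\le C\rho^{(g-h)v}\det(I+\rho A)^{-g}.$$
Let $\Gamma=I+\rho G^*G$, with $G$ Gaussian of size $g\times n$. Then $\mathbb Ee^{-\operatorname{tr}A\Gamma}=e^{-\operatorname{tr}A}\det(I+\rho A)^{-g}$.

Lemma 8 gives $\mathcal E_\Gamma(S)\le C(\rho^{j-h}\det\Gamma)^u|S|$. By (6), the left side of (11) is therefore at most
$$C\rho^{Lh+(g-h)v+u(j-h)}\,|S|\;\mathbb E(\det\Gamma)^{-j}.$$
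In (F2), substitute $k=n-a$ with $a$ an integer:
$$(g-k)(n-k)+jk=jn+a(a-2m-1)\ge jn-m(m+1).$$
The total exponent is at most $(L-2m-1)v+m(m+1)=\varphi(v)$. ∎

### 5.4 The pair count

**Proposition 10.** *Assume (10), with $c_0$ sufficiently small. For every grid point $t_0\in[j,j+1]$,*
$$\mathbb E\,\#\{(X,X'):X'\ne X,\ \|\Delta\|_{\Sigma_{t_0}}\le1\}\lesssim\rho^{\psi(t_0)}p(\mathcal C).$$

*Proof.* Let $S_t$ consist of the codewords for which $t$ is the first grid point with $n_{\Sigma_t}(X;\mathcal C)\ge2$. By (10), $S_0$ is empty. The set $S_t$ depends only on $f_1,\dots,f_{\lceil t\rceil}$, and it is separated by a constant in $\|\cdot\|_{\Sigma_t}$. Volume packing and Lemma 7 give
$$n_{\Sigma_{t'}}(X;S_t)\le C\rho^{L(t'-t)}\quad(t'\ge t),\qquad\mathbb E|S_t|\le C\rho^{\psi(t)}p(\mathcal C)\quad(t\ge j-u).\tag{14}$$

Both members of each counted pair lie in $\bigcup_{t\le t_0}S_t$. So it suffices to bound each $\mathbb E\,\mathcal E_{t_0}(S_t)$. The slope of $\psi$ on $[j,j+1]$ is $L+1$, so (14) handles $t>j$. By (7), it remains to prove
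$$\mathbb E\,\mathcal E_j(S_t)\lesssim\rho^{ju}p(\mathcal C)\qquad(0<t\le j).\tag{15}$$

#### Case A: $t\le j-u$

Every member of $S_t$ has a neighbour at level $j-u$, and $\psi(j-u)=0$. Lemma 7 gives $\mathbb E|S_t|\le Cp(\mathcal C)$. Lemma 8 gives $\mathcal E_j(S_t)\le C\rho^{ju}|S_t|$. This proves (15).

#### Case B: $\max(0,j-u)<t\le j-1$

Write
$$i=\lceil t\rceil,\quad m=j-i,\quad x=i-t,\quad y=1-x,\quad v=m+x.$$
Then $1\le m\le\min(u,j)-1$ and $\varphi(v)+\psi(t)=ju$.

**Reduction to level $t+1$.** Condition on $f_1,\dots,f_i$, which fixes $S_t$. Project to the orthogonal complement of their span. The span of $f_{i+1},\dots,f_j$ is distributed as the span of $m$ independent uniform unit vectors. The sum of their rank-one projections is at most $m$ times the projection onto that span. By (6), the conditional expectation satisfies
$$\mathbb E\,\mathcal E_j(S_t)\le C\rho^{Lm}\int|\widehat S_t|^2e^{-\operatorname{tr}A}\mu_1(A)^m\,d\xi.$$

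Apply Lemma 9 with $h=m$. Outside $\Omega$, use the first bound of (12) on $m-1$ factors and the second on the last factor. Absorb $(1+\operatorname{tr}A)^n$ into $e^{-\operatorname{tr}A/2}$. By (6),
$$\mathbb E\,\mathcal E_{t+1}(S_t)\asymp\rho^{Ly}\int|\widehat S_t|^2e^{-\operatorname{tr}A/2}\mu_y(A)\,d\xi.$$
Since $Lm-(m-1)v-(m+1)x-Ly=\varphi(v)+v-L$, removing the conditioning gives
$$\mathbb E\,\mathcal E_j(S_t)\lesssim\rho^{\varphi(v)}\mathbb E|S_t|+\rho^{\varphi(v)+v-L}\,\mathbb E\,\mathcal E_{t+1}(S_t).\tag{16}$$

For $0\le\sigma\le v/L$, define
$$S_{t,\sigma}=\{X\in S_t:\ n_{\Sigma_{t+1}}(X;S_t)\ge\rho^{L(1-\sigma)}\}.$$
We will show that
$$\mathbb E|S_{t,\sigma}|\le C\rho^{\psi(t)+L\sigma-v}p(\mathcal C).\tag{17}$$
The counts $n_{\Sigma_{t+1}}(X;S_t)$ are at most $C\rho^L$, and those below $\rho^{L-v}$ contribute at most $\rho^{L-v}|S_t|$. Dyadic summation of (17) then gives
$$\mathbb E\,\mathcal E_{t+1}(S_t)\lesssim\rho^{\psi(t)+L-v}p(\mathcal C).$$
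With (16), this proves (15).

**Proof of (17).** Generate the $f_l$ by Gram–Schmidt from Gaussian vectors $w_l$. Let $z$ be another independent Gaussian vector. For $1\le l\le i$, set
$$\Sigma^{(l)}=I+\rho\sum_{a\le i,\ a\ne l}w_a^*w_a+\rho^yw_{i+1}^*w_{i+1}+\rho^\sigma z^*z.$$
Write $z=\sum z_af_a$. For a small constant $\eta$, let $\mathcal G$ be the event that $\|w_a-f_a\|\le\eta$ for $a\le i+1$ and
$$|z_a-1|\le\eta\ \ (a\le i),\qquad|z_{i+1}|\le\eta\rho^{-(\sigma-y)^+/2},\qquad|z_a|\le\eta\rho^{-\sigma/2}\ \ (a>i+1).$$
Conditionally on all the $f_a$,
$$\mathbb P(\mathcal G)\ge c\rho^{-(u+m-1)\sigma-(\sigma-y)^+}.\tag{18}$$
On $\mathcal G$, the $i+1$ vectors in each $\Sigma^{(l)}$ are bounded and uniformly independent. Hence $\det\Sigma^{(l)}\asymp\rho^{t+\sigma}$. Also $\Sigma^{(l)}\preceq C\Sigma_{t+1}$.

For a fixed codeword $X$, let $E_0$ be the event $X\in S_t$. For $1\le l\le i$, let $E_l$ be the event that the vectors occurring in $\Sigma^{(l)}$ have norm at most $C$ and that another codeword lies within $C$ of $X$ in $\|\cdot\|_{\Sigma^{(l)}}$. On $\mathcal G$, Lemma 6 shows that at least $c|S_{t,\sigma}|$ codewords satisfy all of $E_0,\dots,E_i$.

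Condition on $w_{i+1}$ and $z$. This does not change $\mathbb P(E_0)$. The events $E_1,\dots,E_i$ have the same conditional probability, and $E_l$ does not involve $w_l$. Write the conditional probability $\gamma$ of $E_0\cap\dots\cap E_i$ as $\gamma^{1/i}\gamma^{(i-1)/i}$ and apply (F4). Averaging gives
$$\mathbb P(E_0\cap\dots\cap E_i)\le\mathbb P(E_0)^{1/i}\,\mathbb P(E_1).$$
For $i=1$ this holds by independence.

Lemma 7 and (10) give $\mathbb P(E_0)\le C\rho^{-\varphi(v)}$. To bound $\mathbb P(E_1)$, apply Gram–Schmidt to the vectors of $\Sigma^{(1)}$ in decreasing order of their exponents. On $E_1$, the matrix $\Sigma^{(1)}$ is at most a constant times the corresponding matrix $\Sigma(y_1,\dots,y_L)$. So Lemma 7 gives
$$\mathbb P(E_1)\le C\,p(X)\,\rho^{\psi(t)+(L-2m+1)\sigma-2(\sigma-y)^+}.$$
Summing over $X$ and dividing by (18), we get
$$\mathbb E|S_{t,\sigma}|\le C\,p(\mathcal C)\,\rho^{\psi(t)+L\sigma+(u-m)\sigma-\varphi(v)/i}.$$
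Finally, $(m+1)x\le v$ implies $\varphi(v)\ge(L-m-1)v=(i+u-1)v$. Thus
$$\frac{\varphi(v)}i-v\ge\frac{(u-1)v}i\ge\frac{(u-m)v}L\ge(u-m)\sigma.$$
This proves (17).

#### Case C: $j-1<t\le j$

Let $\mathcal C'$ be the set of codewords with $n_{\Sigma_{j-1}}(X;\mathcal C)=1$. It contains $S_t$ and depends only on $f_1,\dots,f_{j-1}$. Project it to the orthogonal complement of their span, which is $\mathbb C^{u+1}$. There $w=f_j$ is a uniform unit vector.

For $s,y\in[0,1]$, put $\bar s=\min(s,y)$ and
$$\Gamma_{s,y}(w)=\rho^yw^*w+\rho^{\bar s}(I-w^*w),\qquad\det\Gamma_{s,y}=\rho^{y+u\bar s}.$$
Call $X\in\mathcal C'$ *$(s,y)$-crowded at $w$* if $n_{\Gamma_{s,y}(w)}(X;\mathcal C')\ge2\rho^{Lu\bar s}$. Let $F_s(w)$ be the set of $(s,1)$-crowded codewords. For $B\subseteq\mathcal C'$, define
$$J_s(B,w)=\rho^{-Lus}\mathcal E_{\Gamma_{s,1}(w)}(B),\qquad J(s)=\mathbb E\,J_s(F_s(w),w).$$
Separating the crowded codewords from the others gives
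$$J_s(B,w)\le CJ_s(F_s(w),w)+C|B|.\tag{19}$$
By (19) at $s=0$ and (14), it suffices to prove $J(0)\lesssim\rho^{ju}p(\mathcal C)$.

Fix $\tau$, the reciprocal of a positive integer. We will prove
$$J(s)\lesssim J(s+\tau)+\rho^{ju+\tau}p(\mathcal C)\qquad(s=0,\tau,\dots,1),\tag{20}$$
with the first term absent when $s=1$. Iterating this a fixed number of times gives $J(0)\lesssim\rho^{ju+\tau}p(\mathcal C)$. This suffices because $\tau$ is arbitrary.

**Localization.** Fix $s$. For each grid point $y\in[0,1]$, put $x=1-y$ and $\delta^2=\rho^{\bar s-y}$. Partition the unit sphere into cells of diameter at most $C\delta$ and measure at least $c\delta^{2u+1}$. Use a single cell when $y\le s$. Within a cell, the matrices $\Gamma_{s,y}(w)$ agree up to constant factors.

For a cell $\theta$, let $B_y(\theta)$ consist of those $X$ for which, at some $w\in\theta$, the number $y$ is the first grid point where $X$ is $(s,y)$-crowded. Writing $\theta(w)$ for the cell of $w$, we have $F_s(w)\subseteq\bigcup_yB_y(\theta(w))$.

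Fix $B=B_y(\theta)$ and any $w\in\theta$. Each member of $B$ has at least $2\rho^{Lu\bar s}$ members of $\mathcal C'$ within bounded $\Gamma_{s,y}(w)$-distance. Apply Lemma 6 with the smaller form $\Gamma_{0,y}(w)$. It bounds $|B|$ by a constant times the number of codewords with a neighbour at bounded $\Sigma_{j-x}$-distance. Hence Lemma 7 gives
$$\mathbb E|B_y(\theta(w))|\le C\rho^{ju-(L-1)x}p(\mathcal C).\tag{21}$$

Minimality of $y$ gives $\mathcal E_{\Gamma_{s,y}(w)}(B)\le C\rho^{Lu\bar s}|B|$. For $y=0$, this follows instead from the definition of $\mathcal C'$. So by (6), for any fixed $c>0$,
$$\int|\widehat B|^2e^{-c\operatorname{tr}A\Gamma_{s,y}(w)}\,d\xi\le C\rho^{-Ly}|B|.\tag{22}$$
We now bound the average over $w\in\theta$ of
$$J_s(B,w)\asymp\rho^L\int|\widehat B|^2e^{-\rho^s\operatorname{tr}A-\rho\,wAw^*}\,d\xi.\tag{23}$$

**If $y\le s$,** the average replaces $e^{-\rho wAw^*}$ by $\mu_1(A)$, and $\Gamma_{s,y}=\rho^yI$. Apply Lemma 9 with $h=1$, $m=0$ and $v=x$. The contribution of $\Omega$ is $\lesssim\rho^{(L-1)x}|B|$. Outside $\Omega$, the bound $\mu_1\le C\rho^{-x}$ and (22) give the same estimate.

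**If $y>s$,** split according to the largest eigenvalue $\lambda_1$ of $A$. Frequencies with $\lambda_1\le\rho^{-s-\tau}$ contribute at most $CJ_{s+\tau}(B,w)$, by (23).

For the remaining frequencies, fix $w_\theta\in\theta$. The exponential in (23) is at most
$$e^{-c\operatorname{tr}A\Gamma_{s,y}(w_\theta)}\,e^{-\rho\,wAw^*/2}.$$
The fraction of $\theta$ within distance $r$ of a complex hyperplane through the origin is at most $Cr^2/\delta^2$. Apply this to the hyperplane orthogonal to a top eigenvector of $A$. The average of the last factor is then at most
$$\frac C{\rho\lambda_1\delta^2}\le C\rho^{-x+\tau}.$$
By (22), these frequencies contribute at most $C\rho^{(L-1)x+\tau}|B|$.

Finally, apply (19) to $J_{s+\tau}(B,w)$, take expectations using (21), and sum over the $q+1$ values of $y$. This proves (20), and with it the proposition. ∎

### 5.5 Proof of Theorem 5

Call $X$ *bad* if $p(X)>c_0\rho^{-ju}$. There are at most $C\rho^{ju}p(\mathcal C)\le C\rho^{\psi(t)}p(\mathcal C)$ bad codewords. Deleting them can only decrease $p$, so Proposition 10 applies to the remaining family.

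For square $\Delta$, the matrices $\Delta\Delta^*$ and $\Delta^*\Delta$ are unitarily conjugate. Hence $\|\Sigma_t^{-1/2}\Delta\|$ and $\|\Delta\|_{\Sigma_t}$ have the same distribution. Proposition 10 therefore bounds the expected number of non-bad codewords with a non-bad partner satisfying $\|\Sigma_t^{-1/2}\Delta\|\le1$.

Every other non-bad codeword counted in Theorem 5 has a bad partner within $1/2$ in this norm. By the triangle inequality, no two of them share that partner. Their number is thus at most the number of bad codewords. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

Put $L=T-M$. Suppose a unitary codeword has the form
$$\Phi=\begin{pmatrix}I\\B\end{pmatrix}U,\qquad\|B\|\le C.$$
The columns of $\widetilde H=UH$ are independent, with covariance $(I+B^*B)^{-1}$. This lies between $\sigma^2I$ and $I$ for a constant $\sigma>0$. So the density of $\widetilde H$ is at least a constant times that of $\sigma H$, and at most a constant times that of $H$.

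**Converse.** Pass to a constant fraction of the code on which the same $M\times M$ minor has the largest modulus. After permuting time slots, Cramer's rule puts all these codewords in the above form.

By the lower density bound, the error probability is at least a constant times its value with $\widetilde H$ replaced by $\sigma H$. Reveal this matrix to the receiver. The first $M$ output rows become irrelevant, and what remains is the coherent channel with codewords $\sigma\sqrt\rho B$. The exponent is therefore at most $D_{L,M,N}(R)$.

**Achievability.** Take an optimal coherent code at power $\rho'=\rho/\log^2\rho$. Keep the codewords with $\|X\|^2\le2L\rho'$, which are at least half of the code. Set
$$B=X/\sqrt{2L\rho'},\qquad U=(I+B^*B)^{-1/2}.$$
Split $Y$ into its first $M$ rows $Y_1$ and its last $L$ rows $Y_2$. Decode by minimizing $\|Y_2-B'Y_1\|$. We have
$$Y_2-B'Y_1=\sqrt\rho\,(B-B')\widetilde H+Z_2-B'Z_1.$$
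Thus an error requires either $\|Z\|>\log\rho$, or $\|(X-X')\widetilde H\|\le4\sqrt{2L}$ for some $X'\ne X$. The first event has probability smaller than every power of $\rho$. By the upper density bound and Lemma 3, the second has probability at most a constant times the coherent error probability. This proves the first statement.

**Number of antennas.** For $m\le T/2$, [4] gives $D_{T-m,m,N}(R)=d_{m,N}(R/(T-m))$. It remains to show, for $L<M$, that
$$D_{L,M,N}(R)\le d_{L,N}(R/M),$$
since the right side is attained using only $L=T-M$ antennas.

The function $D=D_{L,M,N}$ is convex and nonincreasing, so it suffices to check the points $R=Mu$ with $u\le\min(L,N)$. Equality holds for $u\le u_*$. For $u>u_*$, put $k=u+M-L$, and recall that $D$ has slope at least $-1$ beyond $Mu_*$. If $k\le N$, then
$$D(Mu)\le D(Lk)+Lk-Mu=(L-u)(N-u).$$
If $k>N$, then $D(LN)=0$ gives $D(Mu)\le(LN-Mu)^+\le(L-u)(N-u)$. ∎
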